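\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\LH}{\mathcal{L}(H)}
\newcommand{\Lw}{\mathcal{L}_{1,\infty}}
\newcommand{\Mw}{\mathcal{M}_{1,\infty}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}

\title[Truncation and the Hochschild class of the Chern character]{Truncated Dirac operators and the Hochschild class of the Chern character}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short, self-contained proof of Connes' formula for the Hochschild class of the Chern character, in the strong form due to Carey, Rennie, Sukochev and Zanin. The Dirac operator truncated at height $R$ is a finite rank perturbation of $R$ times its phase, and a Hochschild cycle does not detect such a perturbation. This gives a Weyl law whose leading coefficient is the Chern character, and the formula follows by integration. The ideals $\Lw$ and $\Mw$ are treated together, and on both the formula is obtained for every normalised trace.
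\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Connes' Character Theorem \cite[Theorem 8, IV.2.$\gamma$]{Connes} computes the Chern character of a $p$-dimensional spectral triple $(\A,H,D)$ on Hochschild cycles by means of a Dixmier trace. Carey, Rennie, Sukochev and Zanin \cite[Theorem 16]{CRSZ} showed that every normalised trace on $\Lw$ gives the same answer, and that for Dixmier traces the summability hypothesis may be relaxed from $\Lw$ to $\Mw$. We give an elementary proof of their theorem.

The proofs known to us follow one of two routes. The first is Connes' own, which appears in \cite[Section 10.4]{GVF} and is developed in \cite{BeF,CPRS,CRSZ,SZ}. One writes $D=F|D|$, expands a product of $p$ commutators with $D$ into $2^p$ terms, and reduces these to one term by several families of coboundaries. That term is evaluated through commutator estimates for smooth functions of $|D|$, and the theory of singular traces converts the resulting asymptotics into the value of a trace. The second route is that of Higson \cite{Higson} and Carey and Rennie \cite{CR}. It is quick once one knows, from the proof of the local index formula, that the resolvent cocycle represents the Chern character. It leads to generalised zeta residues, and from there to a special class of Dixmier traces.

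Our argument rests on one comparison. For an operator $X$, let
$$
\W_X(a_0\otimes\cdots\otimes a_p)=\Gamma a_0[X,a_1]\cdots[X,a_p],
$$
where $\Gamma$ is the grading. The truncation $D_R=F\min\{|D|,R\}$ differs from $RF$ by an operator of finite rank, and this forces
$$
\Tr\big(\W_{D_R}(c)-\W_{RF}(c)\big)=0
$$
for every Hochschild cycle $c$. Now evaluate this trace in an eigenbasis of $|D|$. Above the level $R$ we have $D_R=RF$, and the two terms nearly cancel. Below it we have $D_R=D$, and the two terms give the two sides of the character formula. The outcome is as follows.

\medskip
\noindent{\bf Theorem.} {\it Let $(\A,H,D)$ be a $QC^\infty$ spectral triple of the same parity as $p$, with $(1+D^2)^{-p/2}\in\I$, where $\I$ is $\Lw$ or $\Mw$. Let $P_R$ be the spectral projection of $D$ for $[-R,R]$. For every Hochschild $p$-cycle $c$,
$$
\int_1^\infty\Big|\frac{\Tr(\W_D(c)P_R)}{R^p}-Ch(c)\Big|\,\frac{dR}{R}<\infty,
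$$
and $\varphi(\W_D(c)(1+D^2)^{-p/2})=Ch(c)$ for every normalised trace $\varphi$ on $\I$.}
\medskip

This approach has two advantages.

(i) It uses one coboundary identity and one operator estimate, which comes from the binomial formula. There are no heat kernels, zeta functions, operator integrals or H\"older inequalities, and no result on singular traces is quoted in the proof. The case $p=1$ needs no separate treatment, and $D$ need not be invertible.

(ii) The same argument covers both ideals. On $\Mw$ it applies to all normalised traces, where \cite{CRSZ} requires a Dixmier trace.

To our knowledge, the comparison of $D_R$ with $RF$ and the Weyl law it yields are new. The remaining ingredients adapt known ideas, which are credited where they occur. We stay in the setting of \cite[Theorem 16]{CRSZ} and do not treat the non-compact or semifinite extensions in \cite{SZ,CR}.

Section \ref{sec:traces} recalls traces and proves a measurability criterion. Section \ref{sec:triples} defines the Chern character and states the main result, Theorem \ref{main}, which is proved in Section \ref{sec:proofs}. The coboundary is computed in Appendix \ref{app:cob}. Appendix \ref{app:ker} is not needed for the proof; it explains a convention about $\ker D$.

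\section{Preliminaries on ideals, traces and measurability}\label{sec:traces}

\subsection{Notation}

Let $\LH$ be the algebra of bounded operators on a separable infinite dimensional Hilbert space $H$, with inner product $(\cdot,\cdot)$. Sequences are indexed from $1$, and $\diag(x)$ is the diagonal operator with entries $x_k$ in a fixed orthonormal basis. We put $T_0=\diag(1,\frac12,\frac13,\dots)$. A compact operator $T$ has singular values
$$
\mu(k,T)=\inf\{\|T-G\|:\ \operatorname{rank}G<k\}
$$
and eigenvalues $\lambda(k,T)$, listed with algebraic multiplicity by non-increasing modulus. For real $x$ we write $x_+=\max\{x,0\}$ and $\br{x}=(1+x^2)^{1/2}$.

\subsection{Traces on $\Lw$ and $\Mw$}

The two ideals of compact operators that concern us are
$$
\Lw=\{T:\ \mu(n,T)=O(1/n)\}\ \subset\ \Mw=\Big\{T:\ \sum_{k\le n}\mu(k,T)=O(\log(1+n))\Big\}.
$$
From now on $\I$ denotes either of them. If $0\le V\in\I$, then $\mu(n,V)=O(\log(1+n)/n)$, so $V^s$ is trace class for every $s>1$.

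\begin{defi}
A trace on $\I$ is a unitarily invariant linear functional $\varphi$; equivalently, $\varphi(ST)=\varphi(TS)$ for $T\in\I$ and $S\in\LH$. It is normalised if $\varphi(T_0)=1$.
\end{defi}

No continuity is assumed. Dixmier traces are normalised traces on $\Mw$. If $U$ is an isometry and $T\in\I$, then $UTU^*\in\I$ and $\varphi(UTU^*)=\varphi(T)$. In particular, permuting a sequence $x$ or inserting zeros into it affects neither the condition $\diag(x)\in\I$ nor the value $\varphi(\diag(x))$.

\subsection{A measurability criterion}

The following is a variant of \cite[Proposition 6]{CRSZ}, with the heat semigroup replaced by a cutoff of finite rank. The quantity $\Tr(A(V-t)_+)$ also occurs there, in the treatment of Dixmier traces.

\begin{prop}\label{criterion}
Let $0\le V\in\I$, $A\in\LH$ and $z\in\mathbb{C}$ satisfy
$$
\Tr(A(V-t)_+)=z\log(1/t)+O(1),\quad t\downarrow0.
$$
Then $\varphi(AV)=z\varphi(T_0)$ for every trace $\varphi$ on $\I$.
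\end{prop}

We first prove a lemma on sequences. It is a form of the sufficiency half of the description of commutator subspaces in \cite{DFWW}, and the use of dyadic blocks follows \cite{Pietsch,SSUZ}.

\begin{lem}\label{sequences}
Let $v$ be a positive non-increasing sequence with $\diag(v)\in\I$. Let $x$ be a real sequence with $x_n=O(v_n)$ and $s_n:=\sum_{k<n}x_k=O(nv_n)$. Then every trace on $\I$ vanishes on $\diag(x)$.
\end{lem}

\begin{proof}
Write $\varphi(x)$ for $\varphi(\diag(x))$, and let $B_m=\{k:2^m\le k<2^{m+1}\}$, $m\ge0$. Call a sequence admissible if it is $O(v_{2^m})$ on $B_m$, uniformly in $m$. Such a sequence is $O(v_{\lceil k/2\rceil})$, so it defines an element of $\I$. The sequence $x$ is admissible, and so are
$$
y_k=2^{-m}s_{2^{m+1}},\qquad y'_k=2^{-m}s_{2^m},\qquad k\in B_m.
$$
Since $y'_1=0$ and $y'_{2k}=y'_{2k+1}=y_k/2$, we have $\varphi(y')=\varphi(y)$. It therefore suffices to show that $\varphi$ vanishes on $u=x-y+y'$.

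The sum of $u$ over each $B_m$ is zero. Reorder $u$ within each block so that every term and the sum of the terms preceding it have non-positive product. This is possible because the unused terms of the block add up to minus that sum. The partial sums $\sigma_k=u_1+\dots+u_k$ then satisfy $|\sigma_k|\le\max_{j\in B_m}|u_j|$ for $k\in B_m$, so $\sigma$ is admissible. As $u=(\sigma_1,\sigma_2,\dots)-(0,\sigma_1,\dots)$, we get $\varphi(u)=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{criterion}]
Set $v_n=\mu(\lceil n/4\rceil,V)+4/n$, so that $\diag(v)\in\I$, and put
$$
T=AV-zT_0,\qquad G_n=A(V-v_n)_+-z(T_0-v_n)_+.
$$
Then $\|T-G_n\|=O(v_n)$, and each term of $G_n$ has rank less than $n/4$. Since $\Tr((T_0-t)_+)=\log(1/t)+O(1)$, the hypothesis gives $\Tr(G_n)=O(1)$. This is $O(nv_n)$, because $nv_n\ge4$.

Let $S$ be the real or the imaginary part of $T$, and let $S_n$ be the same part of $G_n$. Diagonalise $S=\sum_kx_k(\cdot,f_k)f_k$, with $f_k$ orthonormal and $|x_k|=\mu(k,S)$. Since $\operatorname{rank}S_n<n$, we have $|x_n|\le\|S-S_n\|=O(v_n)$. Hence the operator $S_n-\sum_{k<n}x_k(\cdot,f_k)f_k$ has norm $O(v_n)$. Its rank is less than $2n$, so its trace is $O(nv_n)$, and therefore $\sum_{k<n}x_k=O(nv_n)$. By Lemma \ref{sequences}, $\varphi(S)=\varphi(\diag(x))=0$. Thus $\varphi(T)=0$.
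\end{proof}

\section{Preliminaries on spectral triples and the statement of the main result}\label{sec:triples}

\subsection{Spectral triples and Hochschild cycles}

Fix an integer $p\ge1$. Let $D$ be a self-adjoint operator on $H$ with compact resolvent. Identities involving unbounded operators are read on $H_\infty=\bigcap_n\operatorname{dom}(D^n)$, and $\delta(S)=[|D|,S]$.

\begin{defi}
Let $\A$ be a subalgebra of $\LH$. We call $(\A,H,D)$ a $QC^\infty$ spectral triple if each $a\in\A$ preserves $\operatorname{dom}(D^n)$ for all $n$ and the seminorms
$$
q_n(a)=\sum_{k=0}^n\big(\|\delta^k(a)\|+\|\delta^k([D,a])\|\big),\quad n\ge0,
$$
are finite. The triple is even if it carries a self-adjoint unitary $\Gamma$ commuting with $\A$ and anticommuting with $D$. Otherwise it is odd, and $\Gamma=1$.
\end{defi}

A \emph{phase} of $D$ is a self-adjoint unitary $F$ with $D=F|D|$, which in the even case must anticommute with $\Gamma$. It equals $\operatorname{sgn}(D)$ on $(\ker D)^\perp$, and so commutes with $D$. If the triple is odd or $D$ is invertible, then $\chi_{[0,\infty)}(D)-\chi_{(-\infty,0)}(D)$ is a phase. In the remaining case we use the standard device of Connes \cite{NCDG}: adjoin to $H$ a second copy of $\ker D$, with the opposite grading, on which $\A$ and $D$ act by zero, and let $F$ exchange the two copies. This only adds a zero summand to the operator whose trace we want. We fix any phase $F$.

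Tensor powers of $\A$ are completed in the projective topology defined by the $q_n$. Thus an estimate on elementary tensors with a constant proportional to $\prod_kq_n(a_k)$ extends by continuity to all chains. A chain $c\in\A^{\otimes(p+1)}$ is a \emph{Hochschild cycle} if $bc=0$, where
\begin{align*}
b(a_0\otimes\cdots\otimes a_p)={}&\sum_{k=0}^{p-1}(-1)^ka_0\otimes\cdots\otimes a_ka_{k+1}\otimes\cdots\otimes a_p\\
&+(-1)^pa_pa_0\otimes a_1\otimes\cdots\otimes a_{p-1}.
\end{align*}
For $X$ bounded or $X=D$, define continuous linear maps into $\LH$ by
$$
\W_X(a_0\otimes\cdots\otimes a_p)=\Gamma a_0\prod_{k=1}^p[X,a_k],\qquad
ch(a_0\otimes\cdots\otimes a_p)=\Gamma F\prod_{k=0}^p[F,a_k].
$$
We write $\Omega=\W_D$. The \emph{Chern character} is $Ch(c)=\frac12\Tr(ch(c))$; we shall see in subsection \ref{sec:weyl} that $ch(c)$ is trace class under our hypotheses.

Suppose that $p$ has the parity of the triple, so that $F\Gamma=(-1)^{p+1}\Gamma F$. From $F[F,a_0]=a_0-Fa_0F$ and $F[F,a]=-[F,a]F$ we obtain Connes' identity
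\begin{equation}\label{ch}
ch(c)=\W_F(c)+F\W_F(c)F.
\end{equation}

\begin{rem}
For even triples, the definition of $Ch$ printed in the arXiv version of \cite{CRSZ} needs two corrections, and we follow \cite{SZ} on both. First, it has $F\Gamma$ in place of $\Gamma F$. This changes the sign, whereas the proof there uses \eqref{ch}. Second, it takes $F=1$ on $\ker D$, so that $F$ fails to anticommute with $\Gamma$ when $\ker D\ne0$. Appendix \ref{app:ker} shows that the theorem is false for that choice.
\end{rem}

\subsection{The main result and the plan of the proof}

\begin{thm}\label{main}
Let $(\A,H,D)$ be a $QC^\infty$ spectral triple of the same parity as $p$, and let $c\in\A^{\otimes(p+1)}$ be a Hochschild cycle. The formula
$$
\varphi\big(\Omega(c)(1+D^2)^{-p/2}\big)=Ch(c)
$$
holds in each of the following cases:
\begin{enumerate}[{\rm (a)}]
\item $(1+D^2)^{-p/2}\in\Lw$ and $\varphi$ is any normalised trace on $\Lw$;
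\item $(1+D^2)^{-p/2}\in\Mw$ and $\varphi$ is any normalised trace on $\Mw$, for instance any Dixmier trace.
\end{enumerate}
\end{thm}

As in \cite{CRSZ}, part (a) has a spectral consequence. It comes from the following theorem of \cite{Kalton,KLPS}, see \cite[Theorem 10.1.3]{LSZ}: an operator $T\in\Lw$ has $\varphi(T)=z$ for all normalised traces $\varphi$ if and only if $\sum_{k\le n}\lambda(k,T)=z\log n+O(1)$. This theorem plays no part in the proof of Theorem \ref{main}.

\begin{cor}
In case {\rm (a)} of Theorem \ref{main},
$$
\sum_{k\le n}\lambda\big(k,\Omega(c)(1+D^2)^{-p/2}\big)=Ch(c)\log n+O(1).
$$
\end{cor}

The proof of Theorem \ref{main} has four steps. Subsection \ref{sec:cycle} shows that $\W_{D_R}(c)-\W_{RF}(c)$ has trace zero. Subsection \ref{sec:est} estimates $\W_{D_R}(c)$ on an eigenvector of $|D|$. Subsection \ref{sec:weyl} combines these facts into the Weyl law, and subsection \ref{sec:end} integrates it so that Proposition \ref{criterion} applies.

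\section{Proofs}\label{sec:proofs}

Throughout this section $(\A,H,D)$ is a $QC^\infty$ spectral triple of the same parity as $p$, and $V=\br{D}^{-p}\in\I$. For $R>0$ we put
$$
P_R=\chi_{[0,R]}(|D|),\qquad D_R=DP_R+RF(1-P_R).
$$
The letter $C$ denotes constants that depend only on the triple, on $p$ and on $c$.

\subsection{Using the cycle condition}\label{sec:cycle}

\begin{lem}\label{finite rank}
Let $X,X'\in\LH$ differ by an operator $K=X-X'$ of finite rank, and let $c$ be a Hochschild cycle. Then $\W_X(c)-\W_{X'}(c)$ is trace class and has trace zero.
\end{lem}

\begin{proof}
On an elementary tensor, $\W_X-\W_{X'}$ takes the value
$$
\sum_{m=1}^p\Gamma a_0\Big(\prod_{k=1}^{m-1}[X,a_k]\Big)[K,a_m]\prod_{k=m+1}^p[X',a_k].
$$
So $\W_X-\W_{X'}$ maps chains continuously into the trace class. By Appendix \ref{app:cob}, the trace of the $m$-th summand is $(-1)^m\theta_m\circ b$ for a continuous functional $\theta_m$. It therefore vanishes on $c$.
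\end{proof}

\subsection{An estimate on eigenvectors}\label{sec:est}

We use the Sobolev norms and the binomial formula of the Connes--Moscovici calculus \cite{CM}, but centre the norms at the eigenvalue under consideration.

\begin{lem}\label{eigen}
Let $c\in\A^{\otimes(p+1)}$, let $e$ be a unit vector with $|D|e=\lambda e$, and let $R>0$. Put $Z=D$ if $\lambda\le R$, and $Z=RF$ if $\lambda>R$. Then
\begin{enumerate}[{\rm (a)}]
\item $\|(\W_{D_R}(c)-\W_Z(c))e\|\le C\br{R-\lambda}^{-p-3}$;
\item $\|ch(c)e\|\le C\br{\lambda}^{-p-1}$.
\end{enumerate}
\end{lem}

\begin{proof}
It suffices to treat $c=a_0\otimes\cdots\otimes a_p$, with $C$ equal to $\prod_kq_{3p+3}(a_k)$ times a constant depending only on $p$. Put
$$
r=\br{R-\lambda},\qquad L=|D|-\lambda+i,\qquad \|\xi\|_n=\|L^n\xi\|\quad(\xi\in H_\infty).
$$
These norms increase with $n$, and $\|e\|_n=1$ for all $n$. Let $Y=D-RF=F(|D|-R)$, and let $Q$ be whichever of $P_R$ and $1-P_R$ annihilates $e$. For $n,N\ge0$, $a\in\A$ and $S\in\{a,[D,a]\}$, we have
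\begin{equation}\label{letters}
\|S\xi\|_n\le2^nq_n(a)\|\xi\|_n,\qquad
\|Y\xi\|_n\le r\|\xi\|_{n+1},\qquad
\|Q\xi\|_n\le r^{-N}\|\xi\|_{n+N}.
\end{equation}
The first inequality follows from $L^nS=\sum_k\binom nk\delta^k(S)L^{n-k}$. The second follows from $|x-R|\le|x-\lambda|+|\lambda-R|\le r\br{x-\lambda}$. For the third, note that $R$ lies between $\lambda$ and any eigenvalue $x$ of $|D|$ on the range of $Q$, so that $\br{x-\lambda}\ge r$.

(a) If $\lambda\le R$, then $Z=D$ and $D_R=Z-YQ$. If $\lambda>R$, then $Z=D-Y$ and $D_R=Z+YQ$. Substitute these expressions and expand all commutators except the $[D,a_k]$. This writes $\W_{D_R}(c)-\W_Z(c)$ as $\Gamma$ times a signed sum of at most $5^p$ words in the letters $a_k$, $[D,a_k]$, $Y$, $Q$. Each word contains each index $k$ exactly once, at most $p$ letters $Y$, and at least one letter $Q$. Apply \eqref{letters} to the letters in turn, taking $N=2p+3$ for one $Q$ and $N=0$ for the others. The word sends $e$ to a vector of norm at most
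$$
Cr^p\,r^{-2p-3}\|e\|_{3p+3}=Cr^{-p-3}.
$$

(b) Choose $R=\br{\lambda}$, so that $r\le2$. Since $R[F,a]=[D,a]-Ya+aY$, the operator $R^{p+1}ch(c)$ is $\Gamma F$ times a signed sum of $3^{p+1}$ words in $a_k$, $[D,a_k]$, $Y$, each with at most $p+1$ letters $Y$. By \eqref{letters}, $R^{p+1}\|ch(c)e\|\le C$.
\end{proof}

\subsection{Asymptotics for the spectral projections}\label{sec:weyl}

Choose an orthonormal basis $(e_k)$ of common eigenvectors of $F$ and $|D|$, with $|D|e_k=\lambda_ke_k$. Since $V^{1+1/(2p)}$ is trace class,
\begin{equation}\label{summable}
\sum_k\br{\lambda_k}^{-p-1/2}<\infty.
\end{equation}
By Lemma \ref{eigen}(b), $\sum_k\|ch(c)e_k\|<\infty$, so $ch(c)$ is trace class.

\begin{prop}\label{weyl}
For every Hochschild cycle $c\in\A^{\otimes(p+1)}$,
$$
\int_0^\infty\big|\Tr(\Omega(c)P_R)-Ch(c)R^p\big|\,\br{R}^{-p-1}\,dR<\infty.
$$
\end{prop}

\begin{proof}
Put $\gamma_k=(\W_F(c)e_k,e_k)$. As $Fe_k=\pm e_k$, identity \eqref{ch} gives $\gamma_k=\frac12(ch(c)e_k,e_k)$. Hence $\sum_k\gamma_k=Ch(c)$, and $|\gamma_k|\le C\br{\lambda_k}^{-p-1}$ by Lemma \ref{eigen}(b).

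The operator $D_R-RF=(D-RF)P_R$ has finite rank, and $\W_{RF}=R^p\W_F$. By Lemma \ref{finite rank},
$$
\sum_k\big((\W_{D_R}(c)e_k,e_k)-R^p\gamma_k\big)=0.
$$
By Lemma \ref{eigen}(a), up to an error of at most $C\br{R-\lambda_k}^{-p-3}$, the $k$-th term is $(\Omega(c)e_k,e_k)-R^p\gamma_k$ if $\lambda_k\le R$, and is zero if $\lambda_k>R$. Therefore
$$
\big|\Tr(\Omega(c)P_R)-Ch(c)R^p\big|
\le C\sum_k\br{R-\lambda_k}^{-p-3}+CR^p\sum_{\lambda_k>R}\br{\lambda_k}^{-p-1}.
$$
Multiply by $\br{R}^{-p-1}$ and integrate term by term. Since $\br{\lambda}\le2\br{R}\br{R-\lambda}$, the $k$-th term of the first sum contributes at most
$$
C\br{\lambda_k}^{-p-1}\int_{\mathbb{R}}\br{R-\lambda_k}^{-2}\,dR=C\pi\br{\lambda_k}^{-p-1}.
$$
The $k$-th term of the second contributes at most
$$
C\br{\lambda_k}^{-p-1}\int_0^{\lambda_k}\br{R}^{-1}\,dR\le2C\br{\lambda_k}^{-p-1/2}.
$$
Both bounds are summable by \eqref{summable}.
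\end{proof}

\subsection{Proof of the main result}\label{sec:end}

Let $w(R)=\br{R}^{-p}$, so that $V=w(|D|)$. For $0<t<1$, define $\rho>0$ by $w(\rho)=t$. Evaluating on each $e_k$ shows that
$$
(V-t)_+=\int_0^\rho P_R\,|w'(R)|\,dR.
$$
We have $|w'(R)|=pR\br{R}^{-p-2}\le p\br{R}^{-p-1}$, so Proposition \ref{weyl} gives
$$
\Tr(\Omega(c)(V-t)_+)=Ch(c)\int_0^\rho R^p|w'(R)|\,dR+O(1).
$$
Since $R^p|w'(R)|=p/R+O(R^{-3})$ for large $R$, the last integral equals $p\log\rho+O(1)=\log(1/t)+O(1)$ as $t\downarrow0$. Proposition \ref{criterion}, with $A=\Omega(c)$ and $z=Ch(c)$, now yields
$$
\varphi(\Omega(c)V)=Ch(c)\,\varphi(T_0)
$$
for every trace $\varphi$ on $\I$. Taking $\I=\Lw$ and $\I=\Mw$ proves parts (a) and (b) of Theorem \ref{main}. \qed

\appendix

\section{Computation of the coboundary}\label{app:cob}

The calculation below is standard; the case $m=p$ is used in Connes' proof and in \cite{CRSZ}. With $X$, $X'$, $K$ as in Lemma \ref{finite rank} and $1\le m\le p$, define
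$$
\theta_m(a_0\otimes\cdots\otimes a_{p-1})=\Tr\Big(\Gamma a_0\Big(\prod_{k=1}^{m-1}[X,a_k]\Big)K\prod_{k=m}^{p-1}[X',a_k]\Big).
$$
Given $a_0,\dots,a_p$, put
$$
\alpha=\Gamma a_0\prod_{k=1}^{m-1}[X,a_k],\qquad
\beta=\prod_{k=m+1}^p[X',a_k],\qquad
\beta'=\prod_{k=m}^{p-1}[X',a_k].
$$
Apply $\theta_m$ to $b(a_0\otimes\cdots\otimes a_p)$ and use the Leibniz rule. The terms with $0\le k<m$ telescope to $(-1)^{m-1}\Tr(\alpha a_mK\beta)$. The terms with $m\le k<p$ telescope to
$$
(-1)^m\Tr(\alpha Ka_m\beta)+(-1)^{p-1}\Tr(\alpha K\beta'a_p),
$$
which is zero, as it should be, when $m=p$. Since $a_p$ commutes with $\Gamma$, the last term is $(-1)^p\Tr(a_p\alpha K\beta')$. Adding these and using cyclicity of the trace, we obtain
$$
\theta_m(b(a_0\otimes\cdots\otimes a_p))=(-1)^m\Tr(\alpha[K,a_m]\beta).
$$

\section{The phase on the kernel}\label{app:ker}

Let $p=2$, and let $\A$ be spanned by the coordinate projections $a_0,a_1,a_2$ on $\mathbb{C}^3$. Their pairwise products vanish, so $c=a_0\otimes a_1\otimes a_2$ is a Hochschild cycle. Put $\Gamma=\diag(1,-1,1)$, $s=1/\sqrt2$ and
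$$
D=\begin{pmatrix}0&s&0\\ s&0&s\\ 0&s&0\end{pmatrix},\qquad
\widetilde F=\chi_{[0,\infty)}(D)-\chi_{(-\infty,0)}(D)=\begin{pmatrix}1/2&s&-1/2\\ s&0&s\\ -1/2&s&1/2\end{pmatrix}.
$$
Add any even $(2,\infty)$-summable summand on which $\A$ acts by zero. Then $\Omega(c)$ has finite rank, so Dixmier traces vanish on $\Omega(c)(1+D^2)^{-1}$. However, $\frac12\Tr(\Gamma\widetilde F\prod_{k=0}^2[\widetilde F,a_k])=\frac14$, and the order $\widetilde F\Gamma$ gives $-\frac14$. So in the even case the Chern character must be formed with a phase that anticommutes with $\Gamma$.

\end{document}
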